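\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\sub}{\mathcal P_{\mathrm{sub}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

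\title[Sharp rates for MFC with absorption]{Sharp convergence rates for mean field control with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardaliaguet, Jackson and Souganidis proved, without a rate, that the value of an $N$-particle control problem with absorption at the boundary of a domain in $\R^d$ converges to the value of a mean field problem on sub-probability measures. Under their hypotheses, we show that the error is at most of order $N^{-1/d}$ if $d\ge3$, $\sqrt{\log N/N}$ if $d=2$, and $N^{-1/2}$ if $d=1$. In dimension one the error improves to $N^{-2q/(3q+1)}$ when the Lagrangian is $C^{1,q-1}$ in the control, $1<q\le2$, and in particular to $N^{-4/7}$ for smooth Lagrangians. Examples give matching lower bounds for every $d\geq2$ and, in dimension one, for every $q$. The one-dimensional argument also applies on the circle, where it proves a conjecture of Munoz by removing the logarithm from his bound $N^{-4/7}\log^{1/7}N$.
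\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

A planner steers $N$ diffusing particles in a bounded domain $\Omega\subset\R^d$, and each particle leaves the system when it reaches $\partial\Omega$. Cardaliaguet, Jackson and Souganidis \cite{CJS} showed that the value of this problem converges, as $N\to\infty$, to the value of a control problem for a Fokker--Planck equation with Dirichlet boundary conditions. Their proof is by compactness and gives no error estimate. The purpose of this paper is to find the size of the error, in every dimension.

\subsection{Problem statement.}
Let $\sub$ be the set of non-negative Borel measures on $\Omega$ of mass at most one. The data are a Lagrangian $L:\Omega\times\R^d\to\R$ and two costs $F,G:\sub\to\R$. For $1\le K\le N$, $t_0\in[0,T]$ and $\bx\in\Omega^K$, consider
\[
dX^i_t=\alpha^i_t\,dt+\sqrt2\,dW^i_t,\qquad X^i_{t_0}=x^i,\qquad \tau^i=\inf\{t\ge t_0:X^i_t\in\partial\Omega\}.
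\]
Here $W^1,\dots,W^K$ are independent Brownian motions, and the controls are square integrable and progressively measurable for the filtration that they jointly generate. We put
\begin{equation}\label{eq.n}
n^i_t=\frac1N\delta_{X^i_t}1_{t<\tau^i},\qquad n_t=\sum_{i=1}^Kn^i_t,\qquad m^{N,K}_{\bx}=\frac1N\sum_{i=1}^K\delta_{x^i},
\end{equation}
and write $\la\phi,m\ra=\int_\Omega\phi\,dm$. The value of the particle problem is
\begin{equation}\label{eq.V}
V^{N,K}(t_0,\bx)=\inf_{\alpha^1,\dots,\alpha^K}\E\bigg[\int_{t_0}^T\Big(\frac1N\sum_{i=1}^KL(X^i_t,\alpha^i_t)1_{t<\tau^i}+F(n_t)\Big)dt+G(n_T)\bigg].
\end{equation}
The value of the mean field problem is
\begin{equation}\label{eq.U}
U(t_0,m_0)=\inf_{(m,\alpha)}\bigg\{\int_{t_0}^T\Big(\big\la L(\cdot,\alpha(t,\cdot)),m_t\big\ra+F(m_t)\Big)dt+G(m_T)\bigg\}.
\end{equation}
A pair $(m,\alpha)$ is admissible in \eqref{eq.U} if $m$ is a curve in $\sub$, $\alpha\in L^2(m_t(dx)dt)$ is a Borel vector field, and
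\[
\partial_tm=\Delta m-\operatorname{div}(m\alpha)\ \text{ in }(t_0,T)\times\Omega,\qquad m=0\ \text{ on }\partial\Omega,\qquad m_{t_0}=m_0 .
\]
This equation is tested against $C^{1,2}$ functions which vanish on $\partial\Omega$. The quantity we study is
\[
\cE_N=\max_{1\le K\le N}\ \sup_{(t,\bx)\in[0,T]\times\Omega^K}\big|V^{N,K}(t,\bx)-U(t,m^{N,K}_{\bx})\big| .
\]

\subsection{The main results.}
The hypotheses of \cite{CJS} are recalled as \eqref{A} in Section \ref{sec.prelim}. They include no convexity or semiconcavity of $F$ and $G$. Under \eqref{A}, \cite[Theorem 1.3]{CJS} states that $\cE_N\to0$. Let
\[
r_{N,d}=\begin{cases}N^{-1/2}&\text{if }d=1,\\ N^{-1/2}\sqrt{\log(1+N)}&\text{if }d=2,\\ N^{-1/d}&\text{if }d\ge3.\end{cases}
\]

\begin{theorem}[Rate of convergence]\label{thm.rate}
Assume \eqref{A}. There is a constant $C$ such that $\cE_N\le Cr_{N,d}$ for all $N\geq1$.
\end{theorem}

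In dimension one the rate depends on the smoothness of $L$ in the control. For $q\in(1,2]$, hypothesis \eqref{Aq} below says that $D_aL$ is locally H\"older continuous in $a$ with exponent $q-1$.

\begin{theorem}[Dimension one]\label{thm.one}
Let $d=1$ and $q\in(1,2]$, and assume \eqref{A} and \eqref{Aq}. There is a constant $C$ such that, for all $N\ge1$,
\[
\cE_N\le CN^{-\frac{2q}{3q+1}} .
\]
In particular, $\cE_N\le CN^{-4/7}$ if $q=2$.
\end{theorem}

These estimates have matching lower bounds within the same classes of data.

\begin{theorem}[Optimality]\label{thm.sharp}
(i) For every $d\ge2$ there are data satisfying \eqref{A}, and $c>0$, such that $\cE_N\ge c\,r_{N,d}$ for all large $N$.

(ii) For $d=1$ and every $q\in(1,2]$ there are data satisfying \eqref{A} and \eqref{Aq}, and $c>0$, such that $\cE_N\ge cN^{-2q/(3q+1)}$ for all large $N$.
\end{theorem}

Letting $q\downarrow1$ in (ii) shows that, for $d=1$, the exponent $1/2$ in Theorem \ref{thm.rate} cannot be increased under \eqref{A} alone.

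Our last result concerns the problem without a boundary. Let $V^N$ and $U$ be defined by \eqref{eq.V} and \eqref{eq.U} on the circle $\T$, with $K=N$ and $\tau^i=\infty$. Munoz \cite[Theorem 2.4]{Mu} bounded their difference by $CN^{-4/7}\log^{1/7}(1+N)$. He gave an example in which it is at least $cN^{-4/7}$ along a subsequence, and conjectured that the logarithm is unnecessary. We prove this under his hypotheses.

\begin{theorem}[The circle]\label{thm.circle}
Let $H\in C^2(\T\times\R)$ satisfy $C_0^{-1}\le\partial_{pp}H\le C_0$ and $|\partial_xH|\le C_0(1+|p|)$, let $L(x,a)=\sup_p\{-ap-H(x,p)\}$, and let $F,G:\mathcal P(\T)\to\R$ be Lipschitz for the $1$-Wasserstein distance. There is a constant $C$ such that, for all $N\ge1$,
\[
\sup_{(t,\bx)\in[0,T]\times\T^N}\big|V^N(t,\bx)-U(t,m^{N,N}_{\bx})\big|\le CN^{-4/7}.
\]
\end{theorem}

\subsection{Ideas of the proof.}
To bound $U$ from above we use the recoupled shadow flow, which Munoz \cite{Mu} introduced on the torus. Given one realization of the particles, one builds a solution of the Fokker--Planck equation by repeatedly matching its mass to the particles and giving each piece the control of its particle. On the torus, the distance between the two flows obeys a Gr\"onwall inequality, because the gradient of the heat semigroup $P_t$ has norm $O(t^{-1/2})$ on Lipschitz functions.

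This step fails under absorption. The natural metric $\bd$ on $\sub$ is dual to the Lipschitz functions which vanish on $\partial\Omega$. Neither $DP_t\phi$ nor $L(\cdot,a)$ vanishes there, so $\bd$ controls neither the flux nor the running cost. The bounded Lipschitz metric controls both, but $\|D^2P_t1\|_\infty$ is of order $t^{-1}$, which is not integrable. We use instead the test functions with
\[
|\phi|\le1,\qquad \operatorname{dist}(\cdot,\partial\Omega)\,|D\phi|\le1 .
\]
On this class $DP_t$ again has norm $O(t^{-1/2})$. The dual norm is stronger than both metrics just mentioned, so the noise of the particles has to be estimated anew. Few surviving particles are close to the boundary, and as a result the stronger norm costs only a factor $t^{-1/2}$ at time $t$, and no power of $N$.

In dimension one we cancel part of the noise. On each time step of length $\ell^2$, we group the particles by cells of length $\ell$, and we turn the average Brownian increment of each group into an additional drift. To bound $U$, the drift is given to the shadow flow one step \emph{before} the increment occurs. The idea of letting the shadow anticipate the noise is also from \cite{Mu}, where it is applied to Fourier modes. To bound $V^{N,K}$, the opposite drift is given to the particles one step \emph{after} the increment. In both cases the remaining noise has size $\sqrt{\ell/N}$, and the correction costs $(N\ell^3)^{-q/2}$. The cost depends on the number of cells and not on how the particles are distributed among them. This allows us to treat densities which vanish at the boundary. It also makes it unnecessary to regularize the initial measure, which is the source of the logarithm in the Gibbs construction of \cite{Mu}.

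\subsection{Related literature.}
Without absorption, qualitative convergence is proved in \cite{La}, and an algebraic rate for non-convex costs in \cite{CDJS}. Further rates are in \cite{DDJ,CDJM,BEZ}. Daudin, Delarue and Jackson \cite{DDJ} showed that $N^{-1/d}$ is an obstruction for Wasserstein-Lipschitz costs, and asked whether the rate of empirical measures is attained. Munoz \cite{Mu} proved the rate $r_{N,d}$ on the torus and its optimality for $d\ge2$, and discovered the exponent $4/7$. His paper is the closest to ours. It treats uniformly convex Hamiltonians, which fall under the case $q=2$. It also covers common noise, which we do not consider.

Mean field games with absorption go back to \cite{CF}. For control problems with loss of mass, convergence is proved in \cite{CJS} for absorption and in \cite{CJS2} for stopping. We know of no earlier rate for the problem \eqref{eq.V}. Transport distances in which mass can be exchanged with the boundary appear in \cite{FG}. Estimating empirical measures by heat smoothing and negative Sobolev norms is a method we take from \cite{AST,BL}.

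\subsection*{Organization of the paper.}
Section \ref{sec.prelim} fixes the notation and the assumptions, and lists the results quoted from \cite{CJS}. Section \ref{sec.bdry} contains the estimates near the boundary, and Section \ref{sec.shadow} the construction of the shadow flow. Theorem \ref{thm.rate} is proved in Section \ref{sec.rate}, Theorems \ref{thm.one} and \ref{thm.circle} in Section \ref{sec.one}, and Theorem \ref{thm.sharp} in Section \ref{sec.sharp}.

\section{Notation, preliminaries, and assumptions.}\label{sec.prelim}

\subsection{Test functions and norms.}
The domain $\Omega$ is bounded and connected, with $C^3$ boundary, and $\varrho(x)=\operatorname{dist}(x,\partial\Omega)$. We use two classes of test functions:
\begin{align*}
E&=\{\phi:\overline\Omega\to\R\ :\ \phi\text{ is $1$-Lipschitz and }\phi=0\text{ on }\partial\Omega\},\\
E_*&=\{\phi:\Omega\to\R\ :\ \phi\text{ is locally Lipschitz, }|\phi|\le1,\ \varrho|D\phi|\le1\text{ a.e.}\}.
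\end{align*}
For a signed measure or a linear functional $Z$, let $\|Z\|_E=\sup_{\phi\in E}Z(\phi)$ and $\|Z\|_*=\sup_{\phi\in E_*}Z(\phi)$. The metric of \cite{CJS} is $\bd(m,n)=\|m-n\|_E$. Since $E\subset CE_*$, we have $\|\cdot\|_E\le C\|\cdot\|_*$. Both classes are compact and metrizable for locally uniform convergence. The functionals to which we apply these norms are continuous for that convergence, so the suprema may be taken over fixed countable sets.

For $\gamma\in\{0,3/4\}$, let $\cH_\gamma$ be the separable Hilbert space of functions $\phi\in H^1_{\rm loc}(\Omega)$ with
\[
\|\phi\|_\gamma^2=\int_\Omega\varrho^{2\gamma-2}\big(\phi^2+\varrho^2|D\phi|^2\big)dx<\infty,
\]
and let $\cH_\gamma'$ be its dual. Functions in $E$ satisfy $|\phi|\le\varrho$, and $\varrho^{-1/2}$ is integrable. Therefore
\begin{equation}\label{eq.embed}
\|Z\|_E\le C\|Z\|_{\cH_0'},\qquad \|Z\|_*\le C\|Z\|_{\cH_{3/4}'} .
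\end{equation}

We add to $\Omega$ an isolated point $\dagger$, at which all functions are set equal to zero. If a path $X$ first reaches $\partial\Omega$ at time $\tau$, then $\hat X_t$ denotes $X_t$ for $t<\tau$ and $\dagger$ for $t\geq\tau$. On $\Omega\cup\{\dagger\}$ we define the metric $c_*(x,y)=\sup_{\phi\in E_*}|\phi(x)-\phi(y)|$. For $x,y\in\Omega$ it satisfies
\begin{equation}\label{eq.cstar}
c_*(x,y)\le2,\qquad c_*(x,\dagger)=1,\qquad c_*(x,y)\le\frac{|x-y|}{\varrho(x)-|x-y|}\ \text{ if }|x-y|<\varrho(x).
\end{equation}

\subsection{Assumptions.}
Let $H(x,p)=\sup_a\{-a\cdot p-L(x,a)\}$, and let $B_R$ be the closed ball of radius $R$ about the origin. The hypotheses of \cite{CJS} are
\begin{equation}\label{A}\tag{A}
\begin{cases}
L\text{ is convex in }a,\text{ and Lipschitz on }\Omega\times B_R\text{ for every }R;\\
H\in C^2(\Omega\times\R^d),\quad |H|\le C(1+|p|^2),\quad |D_pH|+|D_xH|\le C(1+|p|);\\
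F,G\text{ are Lipschitz for }\bd\text{ and have continuous linear derivatives.}
\end{cases}
\end{equation}
In Theorem \ref{thm.one} we also assume that $L$ is differentiable in $a$ and that, for every $R$,
\begin{equation}\label{Aq}\tag{A$_q$}
|D_aL(x,a)-D_aL(x,a')|\le C_R|a-a'|^{q-1}\qquad\text{for }x\in\Omega,\ a,a'\in B_R .
\end{equation}

\subsection{Known facts.}
Results of \cite{CJS} are numbered as in the arXiv version.

\begin{proposition}[\cite{CJS}]\label{prop.bounded}
Assume \eqref{A}. There is $R>0$, independent of $N$, $K$ and the initial condition, such that the infima in \eqref{eq.V} and \eqref{eq.U} do not change if the controls are required to take values in $B_R$.
\end{proposition}

For $U$ this is \cite[Corollary 6.7]{CJS}. For $V^{N,K}$, \cite[Proposition 5.5]{CJS} gives $|D_{x^i}V^{N,K}|\le C/N$, which bounds the optimal feedback $-D_pH(x^i,ND_{x^i}V^{N,K})$. Our upper bounds use the conditions on $H$ and the differentiability of $F$ and $G$ only through this proposition.

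The data do not depend on time. In Sections \ref{sec.shadow}--\ref{sec.one} we therefore fix $N$, $K$, $t_0<T$ and $\bx\in\Omega^K$, shift the time interval to $[0,S]$ with $S=T-t_0$, and write
\[
\sV=V^{N,K}(t_0,\bx),\qquad \sU=U(t_0,m^{N,K}_{\bx}).
\]
Constants $c,C>0$ depend only on $\Omega$, $T$, $R$, $L$, $q$ and the Lipschitz constants of $F$ and $G$.

We need some linear theory, from \cite[Lemma 6.1 and Proposition 6.2]{CJS}. Let $\alpha$ and $\beta$ be bounded and Borel, and let $\phi\in C_c^\infty(\Omega)$ and $p>d+2$. The problem
\begin{equation}\label{eq.dual}
\partial_su+\Delta u+\alpha\cdot Du+\beta=0\ \text{ in }(0,t)\times\Omega,\qquad u(t)=\phi,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
has a unique solution in $W^{1,2}_p$, and $\|Du\|_\infty$ is bounded in terms of $\|\alpha\|_\infty$, $\|\beta\|_\infty$ and $\|D\phi\|_\infty$. The Fokker--Planck equation with drift $\alpha$ and a given initial value has a unique solution $m$, and
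\begin{equation}\label{eq.duality}
\la u(0),m_0\ra=\la\phi,m_t\ra+\int_0^t\la\beta(s),m_s\ra\,ds .
\end{equation}
Stochastic equations with bounded Borel drift and noise $\sqrt2\,dW$ have unique strong solutions \cite{Ve}. It\^o's formula holds for $W^{1,2}_p$ functions of processes with this noise and bounded drift \cite[Section 2.10]{Kr}.

Finally, put $\cI f(t)=\int_0^t(t-s)^{-1/2}f(s)\,ds$ for $t\le T$ and $f\ge0$. Then $\cI^2f(t)=\pi\int_0^tf\le C\cI f(t)$. Iteration gives the singular Gr\"onwall lemma: for bounded $e\ge0$,
\begin{equation}\label{eq.gronwall}
e\le f+C\cI e\quad\Longrightarrow\quad e\le f+C'\cI f .
\end{equation}

\section{Estimates near the boundary.}\label{sec.bdry}

\subsection{The Dirichlet heat semigroup.}
Let $P_t$ be the semigroup generated by $\Delta$ with Dirichlet conditions, and let $p_t(x,y)=p_t(y,x)$ be its kernel. Write $\Gamma_t(z)=t^{-d/2}e^{-c|z|^2/t}$, where $c$ may decrease from line to line. By \cite[Chapter IV, Theorem 16.3]{LSU},
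\begin{equation}\label{eq.gauss}
|D_x^kp_t(x,y)|\le Ct^{-k/2}\Gamma_t(x-y)\qquad\text{for }k=0,1,2\text{ and }0<t\le T .
\end{equation}
If $d=1$, then $\Omega$ is an interval, and the method of images gives \eqref{eq.gauss} for $k=3$ as well.

\begin{lemma}\label{lem.heat}
Let $\phi\in H^1_{\rm loc}(\Omega)$ be such that $[\phi]:=|\phi|+\varrho|D\phi|$ belongs to $L^2(\Omega)$. For $k=1,2$, and also for $k=3$ if $d=1$, we have
\[
|D^kP_t\phi(x)|\le\frac{Ct^{-(k-1)/2}}{\varrho(x)+\sqrt t}\int_\Omega\Gamma_t(x-y)[\phi](y)\,dy,\qquad x\in\Omega,\ 0<t\le T.
\]
\end{lemma}

\begin{proof}
Let $r=\varrho(x)$. If $r\le\sqrt t$, the estimate follows from \eqref{eq.gauss}, so assume $r>\sqrt t$. Take a smooth cutoff $\chi$ supported in $B(x,r/2)$, equal to one on $B(x,r/4)$, with $0\le\chi\le1$ and $|D\chi|\le C/r$. Let $p^0_t$ be the heat kernel of $\R^d$, and put $b_s(z,y)=p^0_s(z-y)-p_s(z,y)$. Then
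\[
P_t\phi=P_t\big((1-\chi)\phi\big)+p_t^0*(\chi\phi)-\int b_t(\cdot,y)\chi(y)\phi(y)\,dy .
\]
In the first term, only points with $|x-y|\ge r/4$ contribute. We can therefore extract from \eqref{eq.gauss} an extra factor $e^{-cr^2/t}\le C\sqrt t/r$. In the second term we put one derivative on $\chi\phi$ and use $|D(\chi\phi)|\le C[\phi]/r$.

For the third term, fix $y\in B(x,r/2)$. The function $(s,z)\mapsto b_s(z,y)$ solves the heat equation in $\Omega$ and vanishes at $s=0$. For $z\in\partial\Omega$ and $s\le t$ it satisfies
\[
0\le b_s(z,y)\le Cs^{-d/2}e^{-r^2/(16s)}\le Cr^{-d}e^{-r^2/(32t)} .
\]
By the maximum principle, the last bound holds on $(0,t]\times\Omega$. Extend $b$ by zero to $s<0$. The interior estimates for the heat equation in $(t-r^2,t]\times B(x,r)$ give
\[
|D^k_xb_t(x,y)|\le Cr^{-k-d}e^{-r^2/(32t)}\le Cr^{-1}t^{-(k-1)/2}\Gamma_t(x-y). \qedhere
\]
\end{proof}

\begin{corollary}\label{cor.heat}
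If $\phi\in E_*$, then each component of $DP_t\phi$ belongs to $Ct^{-1/2}E_*$. Moreover, for $k$ as in Lemma \ref{lem.heat}, $\gamma\in\{0,3/4\}$ and $\phi\in\cH_\gamma$,
\begin{equation}\label{eq.hilbert}
|D^kP_t\phi(x)|\le Ct^{-\frac{k-1}2-\frac d4}\big(\varrho(x)+\sqrt t\big)^{-\gamma}\|\phi\|_\gamma .
\end{equation}
\end{corollary}

\begin{proof}
For the first claim, use $[\phi]\le2$ with $k=1,2$. For the second, use the Cauchy--Schwarz inequality and
\[
\int_\Omega\Gamma_t(x-y)^2\varrho(y)^{2-2\gamma}dy\le Ct^{-d/2}\big(\varrho(x)+\sqrt t\big)^{2-2\gamma},
\]
which follows from $\varrho(y)\le\varrho(x)+|x-y|$.
\end{proof}

\subsection{Killed processes.}
The next lemma shows that a surviving particle is unlikely to be near $\partial\Omega$, whatever its bounded drift.

\begin{lemma}\label{lem.layer}
Let $dX_t=b_tdt+\sqrt2\,dW_t$ on some filtered space, with $X_0\in\Omega$, $b$ progressively measurable and $|b|\le R+1$. Let $\tau$ be the exit time from $\Omega$.

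(i) If $0\le\beta\le3/2$, $s\in[0,T]$, $\eta\ge0$ and $s+\eta>0$, then
\[
\E\big[(\varrho(X_s)+\eta)^{-\beta}1_{s<\tau}\big]\le C(s+\eta^2)^{-\beta/2}.
\]

(ii) If $0\le s<t\le T$, then
\[
\E\,c_*(\hat X_s,\hat X_t)\le C\sqrt{\frac{t-s}t},\qquad \E\sup_{\phi\in E}|\phi(\hat X_t)-\phi(\hat X_s)|\le C\sqrt{t-s}.
\]
\end{lemma}

\begin{proof}
(i) Let $\varrho(y)\le r\le\sqrt s$. Integrating the gradient of $p_s(x,\cdot)$ along the segment from $y$ to a nearest boundary point gives $p_s(x,y)\le Crs^{-1/2}\Gamma_s(x-y)$. The set $\{\varrho\le r\}$ meets each ball of radius $\sqrt s$ in a set of volume at most $Crs^{(d-1)/2}$. Hence, if $b=0$,
\[
\PP\big(s<\tau,\ \varrho(X_s)\le r\big)\le Cr^2/s,
\]
and this bound is trivial for $r>\sqrt s$. For general $b$, the Girsanov density has a bounded eighth moment, so H\"older's inequality bounds the same probability by $C(r/\sqrt s)^{7/4}$. Integration in $r$ gives $\E[\varrho(X_s)^{-\beta}1_{s<\tau}]\le Cs^{-\beta/2}$. The expectation in (i) is also at most $\eta^{-\beta}$, and (i) follows.

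(ii) Let $\Xi=\sup_{s\le u\le t}|X_u-X_s|$, so that $\E[\Xi\,|\,\cF_s]\le C\sqrt{t-s}$. The second bound follows, because $\phi(\hat X_u)=\phi(X_{u\wedge\tau})$ for $\phi\in E$. Considering separately the cases $\Xi\le\varrho(X_s)/2$ and $\Xi>\varrho(X_s)/2$, we obtain from \eqref{eq.cstar} that
\[
c_*(\hat X_s,\hat X_t)\le4\,\Xi\,\varrho(X_s)^{-1}1_{s<\tau}.
\]
With (i), this proves the first bound if $s\ge t/2$. If $s<t/2$, it follows from $c_*\le2$.
\end{proof}

\section{The shadow flow.}\label{sec.shadow}

In this section we adapt the construction of \cite{Mu} to sub-probability measures and to the norm $\|\cdot\|_*$. The result is a deterministic inequality, so we may apply it later to drifts which anticipate the noise. We begin with the matching step.

\begin{lemma}\label{lem.split}
Let $m\in\sub$ and $z^1,\dots,z^K\in\Omega\cup\{\dagger\}$. Let $n^i$ be the restriction of $\frac1N\delta_{z^i}$ to $\Omega$, and put $n^0=0$ and $n=\sum_in^i$. There are non-negative measures $m^0,\dots,m^K$ on $\Omega$ such that
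\[
\sum_{i=0}^Km^i=m,\qquad \sum_{i=0}^K\|m^i-n^i\|_*\le\|m-n\|_* .
\]
\end{lemma}

\begin{proof}
By \eqref{eq.cstar}, $c_*$ is bounded and continuous, and the functions which vanish at $\dagger$ and are $1$-Lipschitz for $c_*$ are exactly those of $E_*$. Complete $m$ and $n$ to probability measures by adding mass at $\dagger$. By Kantorovich--Rubinstein duality, the completed measures have a coupling whose $c_*$-cost is $\|m-n\|_*$. Write it as $\sum_{i=0}^K\hat m^i\otimes\delta_{z^i}$, where $z^0=\dagger$ and $\hat m^i$ has mass $1/N$ for $i\ge1$. The restriction $m^i$ of $\hat m^i$ to $\Omega$ satisfies $\|m^i-n^i\|_*\le\int c_*(y,z^i)\,\hat m^i(dy)$. Sum over $i$.
\end{proof}

Let $X^1,\dots,X^K$ now be arbitrary continuous paths on $[0,S]$ with $X^i_0=x^i$, and define $n^i_t$ and $n_t$ by \eqref{eq.n}. Let $a^i:[0,S]\to B_{R+1}$ be Borel functions. No relation between $a^i$ and $X^i$ is assumed. The \emph{cost} and the \emph{defect} of this system are
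\begin{align}
\cJ&=\int_0^S\Big(\sum_i\la L(\cdot,a^i_t),n^i_t\ra+F(n_t)\Big)dt+G(n_S),\notag\\
Z_t(\phi)&=\la\phi,n_t\ra-\la P_t\phi,n_0\ra-\sum_i\int_0^ta^i_s\cdot\la DP_{t-s}\phi,n^i_s\ra\,ds .\label{eq.defect}
\end{align}

\begin{proposition}\label{prop.shadow}
For every such system,
\[
\sU\le\cJ+C\|Z_S\|_E+C\int_0^S\frac{\|Z_t\|_*}{\sqrt{S-t}}\,dt .
\]
\end{proposition}

\begin{proof}
\textit{Step 1 - the competitor.} Fix a grid $s_k=k\kappa$ with $S/\kappa\in\mathbb N$, and set $a^0=0$ and $n^0_t=0$. On an auxiliary probability space we construct a process $Y$, with exit time $\tau$, and we put $m_t=\frac KN\PP(Y_t\in\cdot\,,\ t<\tau)$. The law of $Y_0$ is $\frac NKn_0$, so that $m_0=n_0$.

Suppose that $Y$ is defined up to time $s_k$. Lemma \ref{lem.split}, with $z^i=\hat X^i_{s_k}$, gives a decomposition $m_{s_k}=\sum_im^i_{s_k}$. If $s_k<\tau$, use independent randomness to draw a label $\iota_k\in\{0,\dots,K\}$, equal to $i$ with probability $(dm^i_{s_k}/dm_{s_k})(Y_{s_k})$. Otherwise let $\iota_k=0$. For $t\in[s_k,s_{k+1})$ set
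\[
dY_t=a^{\iota_k}_tdt+\sqrt2\,dW_t,\qquad m^i_t=\tfrac KN\PP(Y_t\in\cdot\,,\ t<\tau,\ \iota_k=i).
\]
Let $\alpha=\sum_ia^i\,dm^i/dm$, with the densities taken in space-time. By It\^o's formula, $(m,\alpha)$ is admissible.

\textit{Step 2 - the distance to the particles.} Put $e(t)=\|m_t-n_t\|_*\le2$ and, for $t\in[s_k,s_{k+1})$,
\[
\omega_\kappa(t)=\sum_{i=0}^K\big(\|m^i_t-m^i_{s_k}\|_*+\|n^i_t-n^i_{s_k}\|_*\big)\le4 .
\]
The terms involving $m$ add up to at most $\E c_*(\hat Y_{s_k},\hat Y_t)\le C\sqrt{\kappa/t}$. The terms involving $n$ tend to zero with $\kappa$, unless $t$ is one of the exit times $\tau^i$. By dominated convergence, $\cI\omega_\kappa(S)\to0$. Lemma \ref{lem.split} and the triangle inequality give
\begin{equation}\label{eq.pieces}
\sum_{i=0}^K\|m^i_t-n^i_t\|_*\le e(s_k)+\omega_\kappa(t)\le e(t)+2\omega_\kappa(t).
\end{equation}

Let $\phi\in E_*$, and apply It\^o's formula to $P_{t-s}\phi(Y_s)$ up to time $(t-\eps)\wedge\tau$. As $\eps\to0$, we have $\E P_\eps\phi(\hat Y_{t-\eps})\to\E\phi(\hat Y_t)$. This follows from Lemma \ref{lem.layer}(ii), applied to $Y$ and to the process whose drift is switched off after time $t-\eps$. Subtracting \eqref{eq.defect} from the resulting identity, we find
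\begin{equation}\label{eq.duhamel}
\la\phi,m_t-n_t\ra=-Z_t(\phi)+\sum_{i=0}^K\int_0^ta^i_s\cdot\la DP_{t-s}\phi,m^i_s-n^i_s\ra\,ds .
\end{equation}
By Corollary \ref{cor.heat} and \eqref{eq.pieces}, the sum is at most $C\cI(e+\omega_\kappa)(t)$. Thus $e\le\|Z\|_*+C\cI\omega_\kappa+C\cI e$, and \eqref{eq.gronwall} yields
\begin{equation}\label{eq.Ie}
\cI e(S)\le C\,\cI\big(\|Z\|_*+\omega_\kappa\big)(S).
\end{equation}
Taking $\phi\in E\subset CE_*$ in \eqref{eq.duhamel}, we also obtain $\bd(m_S,n_S)\le\|Z_S\|_E+C\cI(e+\omega_\kappa)(S)$.

\textit{Step 3 - the cost.} We have $L(\cdot,a)\in CE_*$ for $a\in B_{R+1}$. By convexity and \eqref{eq.pieces}, for almost every $t$,
\[
\la L(\cdot,\alpha(t,\cdot)),m_t\ra\le\sum_{i=0}^K\la L(\cdot,a^i_t),m^i_t\ra\le\sum_{i=1}^K\la L(\cdot,a^i_t),n^i_t\ra+C\big(e(t)+\omega_\kappa(t)\big).
\]
Moreover $F(m_t)\le F(n_t)+Ce(t)$ and $G(m_S)\le G(n_S)+C\bd(m_S,n_S)$. Hence
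\[
\sU\le\cJ+C\|Z_S\|_E+C\cI(e+\omega_\kappa)(S).
\]
Insert \eqref{eq.Ie} and let $\kappa\to0$.
\end{proof}

\section{The rate in every dimension.}\label{sec.rate}

It remains to estimate the defect of a controlled particle system.

\begin{lemma}\label{lem.noise}
Let the particles use controls $\alpha^i$ with values in $B_R$, and let $Z_t$ be the defect \eqref{eq.defect} with $a^i=\alpha^i$. For $0<t\le S$,
\[
\E\|Z_t\|_E\le Cr_{N,d},\qquad \E\|Z_t\|_*\le Ct^{-1/2}r_{N,d}.
\]
\end{lemma}

\begin{proof}
Let $\eps=N^{-2/d}$. Then
\begin{equation}\label{eq.eps}
\eps+\frac1N\int_\eps^{T+1}u^{-d/2}du\le Cr_{N,d}^2 .
\end{equation}
Put $s=(t-\eps)_+$. It\^o's formula on $[0,s]$ gives
\begin{equation}\label{eq.split}
Z_t(\phi)=M(\phi)+\la\phi,n_t-n_s\ra+\la\phi-P_{t-s}\phi,n_s\ra-\sum_i\int_s^t\alpha^i_u\cdot\la DP_{t-u}\phi,n^i_u\ra\,du,
\end{equation}
where
\[
M(\phi)=\frac{\sqrt2}N\sum_i\int_0^s1_{u<\tau^i}DP_{t-u}\phi(X^i_u)\cdot dW^i_u .
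\]
The last term of \eqref{eq.split} is bounded by $C\sqrt\eps$ for $\phi\in E_*$, by Corollary \ref{cor.heat}. For the second term we apply Lemma \ref{lem.layer}(ii) to $X^i$. For the third we apply it to $X^i$ with its drift switched off after time $s$. The expected suprema of these two terms are at most $C\sqrt\eps$ over $E$, and at most $C\sqrt{\eps/t}$ over $E_*$.

We regard $M$ as a stochastic integral in $\cH_\gamma'$. By the It\^o isometry, \eqref{eq.hilbert} and Lemma \ref{lem.layer}(i),
\begin{align*}
\E\|M\|_{\cH'_\gamma}^2&\le\frac C{N^2}\sum_i\int_0^s(t-u)^{-d/2}\,\E\Big[\big(\varrho(X^i_u)+\sqrt{t-u}\big)^{-2\gamma}1_{u<\tau^i}\Big]du\\
&\le\frac{Ct^{-\gamma}}N\int_\eps^{T+1}u^{-d/2}du .
\end{align*}
The lemma follows from \eqref{eq.embed}, \eqref{eq.eps} and $t^{-3/8}\le Ct^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rate}]
Fix a particle control with values in $B_R$. Apply Proposition \ref{prop.shadow} to each realization and take expectations. Since $\int_0^S(S-t)^{-1/2}t^{-1/2}dt=\pi$, Lemma \ref{lem.noise} gives $\sU\le\E\cJ+Cr_{N,d}$. By Proposition \ref{prop.bounded}, $\sU\le\sV+Cr_{N,d}$.

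Conversely, let $(m,\alpha)$ be admissible for $\sU$, with $|\alpha|\le R$, and let each particle use the feedback $\alpha(t,X^i_t)$, extended by zero outside $\Omega$. The particles are independent, and $\E n_t=m_t$ by uniqueness for the Fokker--Planck equation. The two Lagrangian costs are therefore equal, and it suffices to prove that $\E\,\bd(n_t,m_t)\le Cr_{N,d}$.

Let $\eps=N^{-2/d}$ again. For $\phi\in E$ we have $\|\phi-P_\eps\phi\|_\infty\le C\sqrt\eps$, as in Lemma \ref{lem.layer}(ii). Give $H^1_0(\Omega)$ the norm $\|D\phi\|_{L^2}$, and let $(\lambda_j,e_j)$ be the Dirichlet eigenvalues and normalized eigenfunctions of $-\Delta$. The functional $\phi\mapsto P_\eps\phi(x)$ on $H^1_0(\Omega)$ has squared norm
\[
\sum_j\lambda_j^{-1}e^{-2\lambda_j\eps}e_j(x)^2=\int_{2\eps}^\infty p_u(x,x)\,du\le C+C\int_\eps^1u^{-d/2}du\le CNr_{N,d}^2 .
\]
The functional $\phi\mapsto\la P_\eps\phi,n_t-m_t\ra$ is a sum of $K$ independent centered terms, each with mean square norm at most $Cr_{N,d}^2/N$. As $E$ is bounded in $H^1_0(\Omega)$, we conclude that $\E\,\bd(n_t,m_t)\le C\sqrt\eps+Cr_{N,d}\le Cr_{N,d}$.
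\end{proof}

\section{The rate in dimension one.}\label{sec.one}

In this section $d=1$, \eqref{Aq} holds, and
\begin{equation}\label{eq.scales}
\ell=N^{-\frac{q-1}{3q+1}}\in[N^{-1/7},1],\qquad h=\ell^2,\qquad \eps_N:=N^{-\frac{2q}{3q+1}}=\sqrt{\ell/N}=(N\ell^3)^{-q/2}.
\end{equation}
We use \eqref{Aq} through the inequality
\begin{equation}\label{eq.taylor}
L(x,a+v)\le L(x,a)+\partial_aL(x,a)v+C|v|^q\qquad\text{for }|a|\le R,\ |v|\le1 .
\end{equation}

\subsection{The corrections.}\label{subsec.corr}
Consider particles $X^i$, defined for all positive times and adapted to the Brownian filtration $(\cF_t)$, whose drifts are bounded by $R+1$. Let $t_k=kh$, $I_k=[t_k,t_{k+1})$ and $\E_k=\E[\,\cdot\,|\cF_{t_k}]$. Divide $\Omega$ into at most $C/\ell$ intervals of length at most $\ell$, which we call cells.

For $k\ge1$ with $t_k\le S$, let $\cG_k$ be the collection of the non-empty sets $g=\{i:\hat X^i_{t_k}\in J\}$, where $J$ is a cell. We call $g$ a group, and write $x_g$ for the midpoint of $J$. For all other integers $k$, let $\cG_k$ be empty. A group is always understood to carry its index $k$. For $g\in\cG_k$, put
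\[
\xi_g=\frac{\sqrt2}{|g|h}\sum_{i\in g}\big(W^i_{t_{k+1}}-W^i_{t_k}\big),\qquad v_g=\max\{-1,\min\{\xi_g,1\}\},\qquad \zeta_g=|g|h\,\xi_g^2 .
\]
Given $\cF_{t_k}$, the variables $\xi_g$, $g\in\cG_k$, are independent centered Gaussians with variances $2/(|g|h)$. Hence
\begin{equation}\label{eq.moments}
\E_kv_g=0,\qquad \E_kv_g^2\le\frac2{|g|h},\qquad \E_k\zeta_g=2,\qquad \E_k\zeta_g^2=12 .
\end{equation}
For $\theta\in\{-1,1\}$, define
\[
v^{i,\theta}_s=v_g\quad\text{if }s\in I_{k+\theta}\text{ and }i\in g\in\cG_k,\qquad v^{i,\theta}_s=0\quad\text{otherwise}.
\]
The process $v^{i,1}$ is adapted, while $v^{i,-1}$ is anticipating and satisfies $\E[v^{i,-1}_s|\cF_s]=0$. There are at most $C/\ell$ groups at each step, so \eqref{eq.moments} and Jensen's inequality give
\begin{equation}\label{eq.energy}
\E\frac1N\sum_i|v^{i,\theta}_s|^q\le\Big(\E\frac1N\sum_i|v^{i,\theta}_s|^2\Big)^{q/2}\le C(N\ell^3)^{-q/2}=C\eps_N .
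\end{equation}

\subsection{The remaining noise.}
Fix $t\in(0,S]$ and $\gamma\in\{0,3/4\}$, and put $w(s,x)=(\varrho(x)+\sqrt{t-s})^{-\gamma}$. We consider maps $Q$, from $[0,t)\times\Omega$ to a separable Hilbert space, such that
\begin{align}
\|Q(s,x)\|&\le C(t-s)^{-1/4}w(s,x),\label{eq.Q1}\\
\|Q(s',x')-Q(s,x)\|&\le C\Big(1+\frac\lambda{\sqrt{t-s}}\Big)\Big(\frac{\lambda}{(t-s)^{3/4}}+\lambda^{1/2}\Big)w(s,x),\label{eq.Q2}
\end{align}
whenever $s\le s'\le(s+t)/2$ and $\lambda=|x-x'|+\sqrt{s'-s}$. We need two examples.

\begin{lemma}\label{lem.kernels}
(i) The functionals $Q(s,x)\phi=\partial_xP_{t-s}\phi(x)$ satisfy \eqref{eq.Q1} and \eqref{eq.Q2} in $\cH_\gamma'$.

(ii) Let $|\alpha|\le R$, and let $u^\phi$ solve \eqref{eq.dual} with $\beta=0$. The functionals $Q(s,x)\phi=\partial_xu^\phi(s,x)$ satisfy \eqref{eq.Q1} and \eqref{eq.Q2}, with $\gamma=0$, in the dual of $(C_c^\infty(\Omega),\|\cdot\|_0)$.
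\end{lemma}

\begin{proof}
(i) Estimate \eqref{eq.hilbert}, with $k=1,2,3$, gives \eqref{eq.Q1} together with
\[
\|\partial_xQ\|\le C(t-s)^{-3/4}w,\qquad \|\partial_sQ\|\le C(t-s)^{-5/4}w .
\]
On the rectangle with opposite corners $(s,x)$ and $(s',x')$, we have $w\le C(1+\lambda/\sqrt{t-s})\,w(s,x)$. Also $s'-s\le\lambda\sqrt{t-s}$. Integrating along two sides of the rectangle gives \eqref{eq.Q2}.

(ii) Let $\|\phi\|_0\le1$ and $f=\alpha\,\partial_xu^\phi$. By Duhamel's formula,
\[
\partial_xu^\phi(s,x)=\partial_xP_{t-s}\phi(x)+z(s,x),\qquad z(s,x)=\int_s^t\partial_xP_{r-s}f(r)(x)\,dr .
\]
By \eqref{eq.gauss}, $\|\partial_x^kP_r\|_{L^\infty\to L^\infty}\le Cr^{-k/2}$ for $k\le3$. Part (i) and \eqref{eq.gronwall}, in reversed time, give $\|\partial_xu^\phi(s)\|_\infty\le C(t-s)^{-1/4}$. This is \eqref{eq.Q1}, and it shows that $\|f(r)\|_\infty\le C(t-r)^{-1/4}$. For $r>s'$, interpolation between the bounds for $k=1,2,3$ yields
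\[
|\partial_xP_{r-s'}f(r)(x')-\partial_xP_{r-s}f(r)(x)|\le C\lambda^{1/2}(r-s')^{-3/4}(t-r)^{-1/4}.
\]
For $s<r<s'$ we use $(r-s)^{-1/2}\le\lambda^{1/2}(r-s)^{-3/4}$. The integral $\int_s^t(r-s)^{-3/4}(t-r)^{-1/4}dr$ is a numerical constant, so $|z(s',x')-z(s,x)|\le C\lambda^{1/2}$. With (i), this proves \eqref{eq.Q2}.
\end{proof}

Given $Q$, put $Q^i_s=Q(s,X^i_s)1_{s<t\wedge\tau^i}$. The noise left after the correction is
\[
Z^\theta=\frac1N\sum_i\int_0^tQ^i_s\big(\sqrt2\,dW^i_s-v^{i,\theta}_sds\big).
\]
By \eqref{eq.Q1} and Lemma \ref{lem.layer}(i), $\E\|Q^i_s\|^2\le C(t-s)^{-1/2}t^{-\gamma}$ for $s<t$. Therefore
\begin{equation}\label{eq.short}
\E\int_I\|Q^i_s\|^2ds\le C\ell\,t^{-\gamma}\qquad\text{for every interval $I$ of length at most }6h .
\end{equation}
Call $k$ \emph{regular} if $k\ge1$ and $t_{k+5}\le t$. For $g\in\cG_k$, let $\bar Q_g=Q(t_k,x_g)$ if $k$ is regular, and $\bar Q_g=0$ otherwise. The next lemma says that $Q^i_s$ is nearly constant within a group, even though particles may be absorbed.

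\begin{lemma}\label{lem.osc}
If $Q$ satisfies \eqref{eq.Q1} and \eqref{eq.Q2}, then
\[
\E\sum_{k\text{ regular}}\ \sum_{g\in\cG_k}\ \sum_{i\in g}(1+\zeta_g)\int_{t_{k-1}}^{t_{k+2}}\|Q^i_s-\bar Q_g\|^2ds\le CN\ell\,t^{-\gamma}.
\]
\end{lemma}

\begin{proof}
We may assume $t\ge6h$. Let $k$ be regular, $i\in g\in\cG_k$ and $s\in[t_{k-1},t_{k+2}]$. Put
\[
x=X^i_{t_{k-1}},\qquad \sigma_k=t-t_{k-1}\ge6h,\qquad \Lambda=1+\ell^{-1}\sup_{t_{k-1}\le u\le t_{k+2}}|X^i_u-x| .
\]
If $s<\tau^i$, we compare both $Q^i_s$ and $\bar Q_g$ with $Q(t_{k-1},x)$, using \eqref{eq.Q2} with $\lambda\le C\Lambda\ell$. If $s\ge\tau^i$, then $Q^i_s=0$ and $\varrho(x)+\ell\le\Lambda\ell$, while $\|\bar Q_g\|^2\le C\sigma_k^{-1/2-\gamma}$ by \eqref{eq.Q1}. In both cases,
\[
\|Q^i_s-\bar Q_g\|^2\le C\Lambda^4\Big\{\big(\ell^2\sigma_k^{-3/2}+\ell\big)w(t_{k-1},x)^2+\sigma_k^{-1/2-\gamma}\Big(\frac{\ell}{\varrho(x)+\ell}\Big)^{3/2}\Big\}.
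\]
Given $\cF_{t_{k-1}}$, the eighth moment of $\Lambda$ is bounded. So is the second moment of $\zeta_g1_{t_k<\tau^i}$, where $g$ is the group of $i$. Lemma \ref{lem.layer}(i) gives
\[
\E\big[w(t_{k-1},x)^21_{t_{k-1}<\tau^i}\big]\le Ct^{-\gamma},\qquad \E\big[(\varrho(x)+\ell)^{-3/2}1_{t_{k-1}<\tau^i}\big]\le Ct_k^{-3/4}.
\]
The quantity in the lemma is therefore at most
\[
CNh\sum_{k\text{ regular}}\Big\{\big(\ell^2\sigma_k^{-3/2}+\ell\big)t^{-\gamma}+\ell^{3/2}\sigma_k^{-1/2-\gamma}t_k^{-3/4}\Big\}.
\]
We have $h\sum_k\sigma_k^{-3/2}\le C/\ell$ and $h\sum_k1\le T$. It remains to check that
\[
h\sum_{k\text{ regular}}\sigma_k^{-1/2-\gamma}t_k^{-3/4}\le C\ell^{-1/2}t^{-\gamma}.
\]
The indices with $t_k\le t/2$ contribute at most $Ct^{-1/4-\gamma}$. The others contribute at most $Ct^{-1/4}$ if $\gamma=0$, and at most $Ct^{-3/4}h^{-1/4}$ if $\gamma=3/4$. Since $t^{-1/4}\le h^{-1/4}=\ell^{-1/2}$, the bound follows.
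\end{proof}

\begin{lemma}\label{lem.reduce}
Let $Q$ satisfy \eqref{eq.Q1} and \eqref{eq.Q2}, and suppose that $\theta=-1$, or that $\theta=1$ and $\gamma=0$. For $g\in\cG_k$, put
\[
A_g=v_g\sum_{i\in g}\int_{I_{k+\theta}}(Q^i_s-\bar Q_g)\,ds .
\]
Then
\[
\E\Big\|NZ^\theta+\sum_k\sum_{g\in\cG_k}A_g\Big\|^2+\E\sum_k\sum_{g\in\cG_k}\|A_g\|^2\le CN\ell\,t^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\bar Q^i_s=\bar Q_g$ if $s\in I_k$ and $i\in g\in\cG_k$, and let $\bar Q^i_s=0$ otherwise. The definition of $\xi_g$ gives the identity
\[
NZ^\theta+\sum_{k,g}A_g=\sqrt2\sum_i\int_0^t(Q^i_s-\bar Q^i_s)\,dW^i_s+\sum_{k,g}|g|h\,(\xi_g-v_g)\,\bar Q_g .
\]
We estimate the stochastic integral by the It\^o isometry. Lemma \ref{lem.osc} covers the regular steps, and \eqref{eq.short} covers the remaining times, which lie in $[0,h]\cup[t-5h,t]$.

Given $\cF_{t_k}$, the terms of the last sum with index $k$ are independent and centered, and they are $\cF_{t_{k+1}}$-measurable. Moreover $|g|h|\xi_g-v_g|\le\zeta_g$ and $\|\bar Q_g\|^2\le Ch^{-5/4}$, and there are at most $C\ell^{-3}$ groups in all. The mean square of this sum is thus at most $C\ell^{-11/2}$. This is at most $CN\ell$, because $N\ell^7\ge1$.

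Finally, the Cauchy--Schwarz inequality gives
\[
\|A_g\|^2\le\zeta_g\sum_{i\in g}\int_{I_{k+\theta}}\|Q^i_s-\bar Q_g\|^2ds .
\]
For regular $k$ we use Lemma \ref{lem.osc}. For the other indices $k\geq1$, we have $\bar Q_g=0$, and only times $s\in[t-6h,t]$ contribute. If $\theta=-1$, the integral is $\cF_{t_k}$-measurable, and we use $\E_k\zeta_g=2$ and \eqref{eq.short}. If $\theta=1$ and $\gamma=0$, we use $\E_k\zeta_g=2$ and the deterministic bound $\|Q^i_s\|^2\le C(t-s)^{-1/2}$.
\end{proof}

\subsection{The upper bound for $U$.}
Here the correction is applied one step early, and only to the shadow flow.

\begin{proposition}\label{prop.hard}
We have $\sU\le\sV+C\eps_N$.
\end{proposition}

\begin{proof}
Fix particle controls $\alpha^i$ with values in $B_R$, extended by zero after time $S$. Apply Proposition \ref{prop.shadow} to each realization of the paths $X^i$, with $a^i=\alpha^i+v^{i,-1}$.

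Let $Q$ be the map of Lemma \ref{lem.kernels}(i). For each $\phi\in E_*$, the defect satisfies $Z_t(\phi)=Z^{-1}(\phi)$ almost surely. To see this, let $s\uparrow t$ in \eqref{eq.split} and subtract the contribution of $v^{i,-1}$. For $g\in\cG_k$, $A_g$ is the product of $v_g$ and an $\cF_{t_k}$-measurable vector. Hence $\E\|\sum_{k,g}A_g\|^2=\E\sum_{k,g}\|A_g\|^2$, and Lemma \ref{lem.reduce} gives
\[
\E\|Z^{-1}\|^2_{\cH_\gamma'}\le C\eps_N^2t^{-\gamma}.
\]
By \eqref{eq.embed}, $\E\|Z_t\|_E\le C\eps_N$ and $\E\|Z_t\|_*\le C\eps_Nt^{-3/8}$. It follows that $\sU\le\E\cJ+C\eps_N$.

In $\cJ$, we expand $L(X^i_s,\alpha^i_s+v^{i,-1}_s)1_{s<\tau^i}$ by \eqref{eq.taylor}. The linear term has mean zero, since $\E[v^{i,-1}_s|\cF_s]=0$. The remainder is bounded by \eqref{eq.energy}. So $\E\cJ$ exceeds the cost of $(\alpha^i)$ by at most $C\eps_N$, and Proposition \ref{prop.bounded} completes the proof.
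\end{proof}

\subsection{The upper bound for $V^{N,K}$.}
Let $(m,\alpha)$ be admissible for $\sU$, with $|\alpha|\le R$, and extend $\alpha$ by zero outside $[0,S]\times\Omega$. Define the particles by
\begin{equation}\label{eq.coop}
dX^i_s=\big(\alpha(s,X^i_s)-v^{i,1}_s\big)ds+\sqrt2\,dW^i_s,\qquad X^i_0=x^i .
\end{equation}
On $I_k$, the correction $v^{i,1}$ is constant in time and $\cF_{t_k}$-measurable. We can therefore solve \eqref{eq.coop} step by step, and the resulting control is admissible. By strong existence and uniqueness, the path of $X^i$ on $I_k$ is a measurable function of $X^i_{t_k}$, of this constant, and of the increments of $W^i$ on $I_k$.

The correction is now correlated with the particle which receives it. The next lemma shows that the correlation is weak.

\begin{lemma}\label{lem.bias}
Let $f$ be a bounded Borel function on $\Omega$ with values in a separable Hilbert space. For $s\in I_{k+1}$,
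\[
\sum_{g\in\cG_k}\sum_{i\in g}\big\|\E_k\big[v_gf(\hat X^i_s)\big]\big\|\le C\ell^{-2}\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_\infty\le1$ and $i\in g$. For a constant $v$, let $f_v(y)$ be the mean of $f$ at time $s$ for the killed diffusion with drift $\alpha-v$ started from $y$ at time $t_{k+1}$. Girsanov's theorem and Pinsker's inequality give $\|f_v-f_0\|_\infty\le C|v|\ell$. Conditioning on $\cF_{t_{k+1}}$, we obtain
\[
\big\|\E_k[v_gf(\hat X^i_s)]-\E_k[v_gf_0(\hat X^i_{t_{k+1}})]\big\|\le C\ell\,\E_kv_g^2\le\frac C{|g|\ell}.
\]
Define $v'_g$ like $v_g$, but with the increment of $W^i$ replaced by zero. Given $\cF_{t_k}$, the variable $v'_g$ is centered and independent of $\hat X^i_{t_{k+1}}$. Hence
\[
\big\|\E_k[v_gf_0(\hat X^i_{t_{k+1}})]\big\|\le\E_k|v_g-v_g'|\le\frac{\sqrt2}{|g|\ell}.
\]
Sum over $i\in g$, and then over the at most $C/\ell$ groups.
\end{proof}

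\begin{proposition}\label{prop.easy}
The cost of the particle control in \eqref{eq.coop} exceeds the cost of $(m,\alpha)$ by at most $C\eps_N$.
\end{proposition}

\begin{proof}
\textit{Step 1 - the costs $F$ and $G$.} Fix $t\in(0,S]$, and let $Q$ be the map of Lemma \ref{lem.kernels}(ii). It\^o's formula for $u^\phi$ and \eqref{eq.duality} give $\la\phi,n_t-m_t\ra=Z^1(\phi)$ almost surely, for each $\phi\in C_c^\infty(\Omega)$. The set $E\cap C_c^\infty(\Omega)$ is uniformly dense in $E$ and bounded for $\|\cdot\|_0$. Thus $\bd(n_t,m_t)\le C\|Z^1\|$.

Given $\cF_{t_k}$, the vector $A_g$ is a function of the increments of $(W^i)_{i\in g}$ on $I_k\cup I_{k+1}$. Indeed, on $I_k$ the corrections are $\cF_{t_k}$-measurable, and on $I_{k+1}$ the correction of each $i\in g$ is $v_g$. So the vectors $A_g$, $g\in\cG_k$, are conditionally independent, and
\[
D_k=\sum_{g\in\cG_k}(A_g-\E_kA_g)\qquad\text{satisfies}\qquad \E\|D_k\|^2\le\E\sum_{g\in\cG_k}\|A_g\|^2 .
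\]
Since $D_k$ is $\cF_{t_{k+2}}$-measurable and $\E_kD_k=0$, the $D_k$ with indices of the same parity are orthogonal. By Lemma \ref{lem.reduce}, $\E\|\sum_kD_k\|^2\le CN\ell$.

Next, $\E_k[v_g\bar Q_g]=0$. Lemma \ref{lem.bias}, with $f=Q(s,\cdot)$, therefore gives
\[
\sum_{k,g}\|\E_kA_g\|\le C\ell^{-2}\int_0^t(t-s)^{-1/4}ds\le C\ell^{-2}.
\]
Combining these bounds with Lemma \ref{lem.reduce}, and using $N\ell^5\ge1$, we find
\begin{equation}\label{eq.close}
\E\,\bd(n_t,m_t)\le C\sqrt{\ell/N}+\frac C{N\ell^2}\le C\eps_N .
\end{equation}

\textit{Step 2 - the Lagrangian cost.} Let $\beta(s,x)=L(x,\alpha(s,x))$, and let $\psi$ solve \eqref{eq.dual} on $[0,S]$ with this source and zero terminal value. By It\^o's formula and \eqref{eq.duality},
\[
\E\int_0^S\la\beta(s),n_s\ra\,ds=\int_0^S\la\beta(s),m_s\ra\,ds-\frac1N\sum_i\E\int_0^Sv^{i,1}_s\,\partial_x\psi(s,\hat X^i_s)\,ds .
\]
The function $f(s,x)=\partial_x\psi(s,x)+\partial_aL(x,\alpha(s,x))$ is bounded by $C$. By \eqref{eq.taylor} and \eqref{eq.energy}, the expected Lagrangian cost of the particles is at most
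\[
\int_0^S\la\beta(s),m_s\ra\,ds-\frac1N\sum_i\E\int_0^Sv^{i,1}_sf(s,\hat X^i_s)\,ds+C\eps_N .
\]
By Lemma \ref{lem.bias}, the middle term is at most $C/(N\ell^2)\le C\eps_N$. Since $F$ and $G$ are Lipschitz, this and \eqref{eq.close} prove the proposition.
\end{proof}

\subsection{The proofs of Theorems \ref{thm.one} and \ref{thm.circle}.}
Both theorems now follow from the preceding estimates.

\begin{proof}[Proof of Theorem \ref{thm.one}]
Propositions \ref{prop.easy} and \ref{prop.bounded} give $\sV\le\sU+C\eps_N$. The reverse inequality is Proposition \ref{prop.hard}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.circle}]
The inequality $U\le V^N+CN^{-4/7}$ is part of \cite[Theorem 2.4]{Mu}. We prove the other one.

By \cite[Lemma 4.1]{DDJ}, $F$ and $G$ are uniform limits of smooth costs with no larger Lipschitz constants. Both value functions are stable under uniform convergence of the costs. It is therefore enough to treat smooth costs, with a constant which depends on them only through their Lipschitz constants. For smooth costs there is an optimal mean field control of the form $-\partial_pH(x,\partial_xu)$, where
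\[
-\partial_tu-\partial_{xx}u+H(x,\partial_xu)=\frac{\delta F}{\delta m}(m_t,x),\qquad u(T)=\frac{\delta G}{\delta m}(m_T,\cdot);
\]
see \cite[Proposition 3.1]{BC}. The two right-hand sides are Lipschitz in $x$, with the Lipschitz constants of $F$ and $G$. Since $|\partial_xH|\le C_0(1+|p|)$, the maximum principle bounds $\partial_xu$. So the optimal control is bounded by a number $R$ which depends only on these constants, on $H$ and on $T$. Also $0\le\partial_{aa}L\le C_0$, so \eqref{eq.taylor} holds with $q=2$.

We now apply the proof of Proposition \ref{prop.easy}, with $\tau^i=\infty$, $\gamma=0$ and $w=1$, and with arcs as cells. We replace $\cH_0$ by $H^1(\T)$, $C_c^\infty(\Omega)$ by $C^\infty(\T)$, and $E$ by the $1$-Lipschitz functions of mean zero. The periodic heat semigroup commutes with $\partial_x$, so that
\[
\|\partial_x^kP_t\phi\|_\infty\le Ct^{\frac14-\frac k2}\|\phi'\|_{L^2},\qquad \|\partial_x^kP_t\phi\|_\infty\le Ct^{-\frac k2}\|\phi\|_\infty,\qquad k=1,2,3.
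\]
These are the only semigroup estimates used in Lemma \ref{lem.kernels}, and \eqref{eq.dual}--\eqref{eq.duality} hold on $\T$ by standard parabolic theory. Lemma \ref{lem.layer} is not needed, because $w=1$ and the case $s\ge\tau^i$ in Lemma \ref{lem.osc} does not occur. Lemmas \ref{lem.reduce} and \ref{lem.bias} and Proposition \ref{prop.easy} then hold with the same proofs. This gives $V^N\le U+CN^{-4/7}$.
\end{proof}

\section{The optimality of the rates.}\label{sec.sharp}

As in \cite{DDJ,Mu}, our examples penalize the distance to the uncontrolled flow. A distance is not differentiable, so we first modify it in order to satisfy \eqref{A}.

\begin{lemma}\label{lem.cost}
Let $E'\subset E$ be convex, closed for uniform convergence, and contain $0$. Let $\bar m\in\sub$ and $\beta\ge2$. Then
\[
\Phi(m)=\max_{\phi\in E'}\big\{\la\phi,m-\bar m\ra-\|\phi\|_{L^2}^\beta\big\}
\]
is non-negative, vanishes at $\bar m$, is $1$-Lipschitz for $\bd$, and has a continuous linear derivative.
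\end{lemma}

\begin{proof}
Only the last claim needs proof. The set $E'$ is compact in $C(\overline\Omega)$, and the objective is strictly concave in $\phi$. So the maximizer $\phi_m$ is unique, and $m\mapsto\phi_m$ is continuous from $(\sub,\bd)$ to $C(\overline\Omega)$. The inequalities
\[
\la\phi_m,m'-m\ra\le\Phi(m')-\Phi(m)\le\la\phi_{m'},m'-m\ra
\]
show that $\phi_m$ is the linear derivative at $m$.
\end{proof}

\subsection{Dimensions two and higher.}
The obstruction is quantization when $d\ge3$, as in \cite{DDJ}. When $d=2$ it comes from the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT,BL}, as it does on the torus \cite{Mu}. That theorem implies that the expected $1$-Wasserstein distance between the uniform law on the unit square and the empirical measure of $k\ge2$ independent samples is at least $c\sqrt{\log k/k}$.

\begin{proof}[Proof of Theorem \ref{thm.sharp}(i)]
Fix $\Omega$ and $x_0\in\Omega$, and let $\bar m=p_T(x_0,y)\,dy$. Take $L=|a|^2/2$, $F=0$ and $G=\Phi$, with $E'=E$ and $\beta=2$. Let $K=N$ and $\bx=(x_0,\dots,x_0)$. The zero control shows that $U(0,\delta_{x_0})=0$. We bound $V^{N,N}(0,\bx)$ from below.

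\textit{Step 1 - the case $d\ge3$.} Let $n\in\sub$ be supported on a set $A$ of at most $N$ points. Put $\eta=c_0N^{-1/d}$ and $\phi=-\min\{\eta,\operatorname{dist}(\cdot,A\cup\partial\Omega)\}\in E$. Since $\bar m$ has a bounded density,
\[
G(n)\ge\eta\big(\bar m(\Omega)-CN\eta^d-C\eta\big)-C\eta^2 .
\]
For small $c_0$ and large $N$, this is at least $cN^{-1/d}$. Hence $V^{N,N}(0,\bx)\ge cN^{-1/d}$.

\textit{Step 2 - removing the control when $d=2$.} Let $\eta=N^{-1/4}$. In a fixed compact subset of $\Omega$, choose at least $c\eta^{-2}$ disjoint open squares $O_j$ of side $3\eta$. Let $E_j$ be the set of $1$-Lipschitz functions which vanish outside $O_j$, and put
\[
\Psi_j(n)=\sup_{\phi\in E_j}\la\phi,n-\bar m\ra,\qquad \Psi=\sum_j\Psi_j .
\]
A sum of functions $\phi_j\in E_j$ belongs to $E$ and is bounded by $C\eta$. Thus $G\ge\Psi-C\eta^2$.

Let $n^\circ$ be the empirical measure at time $T$ of the uncontrolled particles. These are independent, and $\E n^\circ=\bar m$. Moving or killing one particle changes $\Psi(n^\circ)$ by at most $C\eta/N$. The bounded differences inequality \cite{McD} gives
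\[
\log\E\, e^{-\frac N2\Psi(n^\circ)}\le-\tfrac N2\E\Psi(n^\circ)+CN\eta^2 .
\]
Consider a bounded control, set to zero after absorption. By Girsanov's theorem, the relative entropy of the law of the controlled paths, with respect to that of the uncontrolled paths, is at most $\frac14\E\sum_i\int_0^T|\alpha^i_t|^2dt$. This is $N/2$ times the Lagrangian cost. The entropy inequality therefore yields
\begin{equation}\label{eq.entropy}
V^{N,N}(0,\bx)\ge-\frac2N\log\E\, e^{-\frac N2\Psi(n^\circ)}-C\eta^2\ge\E\Psi(n^\circ)-CN^{-1/2}.
\end{equation}

\textit{Step 3 - one square.} Let $O$ be the square of side $\eta$ concentric with $O_j$. Put $b=\bar m(O)$, which is of order $\eta^2$, and $\nu=b^{-1}\bar m|_O$. Let $k$ be the number of surviving uncontrolled particles in $O$ at time $T$, and let $\nu_k$ be their empirical probability measure. The density of $\bar m$ is smooth and positive on our compact set. So the Knothe map from the uniform law on $O$ to $\nu$ is bi-Lipschitz, uniformly in $j$ and $N$. The theorem recalled above gives, for $k\ge2$,
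\[
\E[W_1(\nu_k,\nu)\,|\,k]\ge c\eta\sqrt{\log k/k}.
\]

Choose measurably an optimal $1$-Lipschitz potential for $W_1(\nu_k,\nu)$ which vanishes at the center of $O$; take zero if $k=0$. Extending it to $\R^2$, cutting it off, and multiplying by a numerical constant, we obtain $\phi\in E_j$ with $\la\phi,\nu_k-\nu\ra=cW_1(\nu_k,\nu)$. Condition on the labels and positions of the particles in $O$. Each of the other particles then has law $(1-b)^{-1}\bar m$ on $\Omega\setminus O$. The conditional mean of $\la\phi,n^\circ-\bar m\ra$ is thus
\[
\frac kN\la\phi,\nu_k-\nu\ra+\Big(\frac kN-b\Big)\Big(\la\phi,\nu\ra-\frac1{1-b}\int_{\Omega\setminus O}\phi\,d\bar m\Big).
\]
Here $|\phi|\le C\eta$, and $k$ is binomial with mean $Nb$ of order $N^{1/2}$. For large $N$, it follows that
\[
\E\Psi_j(n^\circ)\ge c\frac\eta N\sqrt{Nb\log(Nb)}-C\eta\sqrt{b/N}\ge c\eta^2r_{N,2}.
\]
Summing over $j$ and using \eqref{eq.entropy}, we obtain $V^{N,N}(0,\bx)\ge c\,r_{N,2}$ for large $N$.
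\end{proof}

\subsection{Dimension one.}
We show that the noise created at scale $\ell$ during a time $\ell^2$ must either remain visible in $n_t$ or be removed by the control.

\begin{proof}[Proof of Theorem \ref{thm.sharp}(ii)]
\textit{Step 1 - the data.} Let $\Omega=(0,\pi)$, $T=1$ and $\mu=\frac12\sin x\,dx$, and let $\ell$, $h$ and $\eps_N$ be given by \eqref{eq.scales}. Put $q'=q/(q-1)\ge2$. Define the even function $H$ by
\[
H(0)=H'(0)=0,\qquad H''(p)=\min\{|p|,1\}^{q'-2},
\]
with $H''=1$ if $q=2$, and let $L$ be its Legendre transform. Then $L(0)=0$, and $L(a)\ge c|a|^q$ because $H(p)\le C|p|^{q'}$. The derivative $L'=(H')^{-1}$ is locally H\"older continuous with exponent $1/(q'-1)=q-1$.

Take $G=0$ and $F=\Phi$, with $\bar m=0$, with $E'=\{\phi\in E:\la\phi,\mu\ra=0\}$, and with a fixed $\beta$ so large that $\ell^\beta=o(\eps_N)$. Then \eqref{A} and \eqref{Aq} hold. The uncontrolled flow from $\mu$ is $e^{-t}\mu$, on which $F$ vanishes. Hence $U(0,\mu)=0$.

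Let $K=N$, and place $x^1,\dots,x^N$ at the quantiles of $\mu$ of orders $(i-\frac12)/N$. Then $\bd(m^{N,N}_{\bx},\mu)\le C/N$. Since $U$ is Lipschitz in $m$ \cite[Theorem 1.2]{CJS}, we have $U(0,m^{N,N}_{\bx})\le C/N=o(\eps_N)$. It remains to show that the expected cost $J$ of any particle control is at least $c\eps_N$. We may assume that $J\le\eps_N$. Put
\[
\Psi(m)=\sup\{\la\phi,m\ra:\phi\in E',\ |\phi|\le\ell\},\qquad \bar a_t=\frac1N\sum_i|\alpha^i_t|1_{t<\tau^i}.
\]
Then $0\le\Psi\le F+C\ell^\beta$, and so
\begin{equation}\label{eq.budget}
\E\int_0^1\Psi(n_t)\,dt\le J+C\ell^\beta,\qquad \E\int_0^1\bar a_t\,dt\le CJ^{1/q}.
\end{equation}
Let $\varphi(x)=\frac4\pi\sin x$, so that $\la\varphi,\mu\ra=1$, and let $y_t=\la\varphi,n_t\ra\in[0,4/\pi]$. It\^o's formula and \eqref{eq.budget} give $\E y_t\ge e^{-t}y_0-CJ^{1/q}$. Thus $\E y_t\ge c$ on $[0,1]$ for large $N$.

\textit{Step 2 - test functions.} Choose at least $c/\ell$ disjoint intervals $(z_j,z_j+\ell)\subset[\pi/4,3\pi/4]$. Fix a non-zero $\chi\in C_c^\infty(0,1)$ with $\int\chi=0$, and let
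\[
\phi_j(x)=\frac{\ell\,\chi((x-z_j)/\ell)}{\sin x},\qquad b_j=\la|\phi_j'|^2,\mu\ra .
\]
Then $|\partial_x^k\phi_j|\le C\ell^{1-k}$ for $k\le3$, and $c\ell\le b_j\le C\ell$ for large $N$. The functions $\phi_j$, $h\phi_j''$ and $\ell(|\phi_j'|^2-b_j\varphi)$ all have zero integral against $\mu$; for the second, integrate by parts twice. In each of these three families, a sum over $j$ with arbitrary signs is admissible in the definition of $\Psi$ after division by a constant. Therefore
\begin{equation}\label{eq.tests}
\sum_j\Big(|\la\phi_j,n_s\ra|+h|\la\phi_j'',n_s\ra|+\ell\,\big|\la|\phi_j'|^2,n_s\ra-b_jy_s\big|\Big)\le C\Psi(n_s).
\end{equation}
For $t\in[0,1-h]$, put
\[
M_j=\frac{\sqrt2}N\sum_i\int_t^{t+h}\phi_j'(\hat X^i_s)\,dW^i_s,\qquad \bar\Psi_t=\frac1h\int_t^{t+h}\E\Psi(n_s)\,ds .
\]
It\^o's formula for $\la\phi_j,n_s\ra$ and \eqref{eq.tests} give
\begin{equation}\label{eq.Mup}
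\sum_j\E|M_j|\le C\Big(\E\Psi(n_t)+\E\Psi(n_{t+h})+\bar\Psi_t+\E\int_t^{t+h}\bar a_s\,ds\Big).
\end{equation}

\textit{Step 3 - the martingales are not small.} Let $M$ be the terminal value of a continuous square integrable martingale starting at zero, and let $[M]$ be its total quadratic variation. For every $\sigma>0$,
\begin{equation}\label{eq.mart}
\E|M|\ge c\,\sigma^{-1}\,\E\big[[M]\wedge\sigma^2\big].
\end{equation}
Indeed, let $M'$ be the terminal value of the martingale stopped when its quadratic variation reaches $\sigma^2$. Then $\E|M|\ge\E|M'|$ and $\E|M'|^2=\E[[M]\wedge\sigma^2]$. The Burkholder--Davis--Gundy inequality gives $\E|M'|^4\le C\sigma^2\E|M'|^2$. Now \eqref{eq.mart} follows from $(\E|M'|^2)^3\le(\E|M'|)^2\,\E|M'|^4$.

Here $[M_j]=\frac2N\int_t^{t+h}\la|\phi_j'|^2,n_s\ra ds$. Take $\sigma^2=C_1h\ell/N$, with $C_1$ so large that $\frac2Nb_j\int_t^{t+h}y_s\,ds\le\sigma^2$ always holds. By \eqref{eq.tests} and the bound $\E y_s\ge c$,
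\[
\sum_j\E\big[[M_j]\wedge\sigma^2\big]\ge\frac hN\big(c-C\ell^{-1}\bar\Psi_t\big).
\]
We have $h/(N\sigma)=C_1^{-1/2}\eps_N$ and $\eps_N\le\ell$. So \eqref{eq.mart} gives $\sum_j\E|M_j|\ge c\eps_N-C\bar\Psi_t$. Compare this with \eqref{eq.Mup}, integrate over $t\in[0,1-h]$, and use \eqref{eq.budget}. The result is
\[
c\,\eps_N\le J+\ell^\beta+hJ^{1/q}.
\]
By \eqref{eq.scales}, $h=\eps_N^{1-1/q}$. Dividing by $\eps_N$, we obtain $c\le J/\eps_N+(J/\eps_N)^{1/q}+o(1)$. Hence $J\ge c\,\eps_N$ for all large $N$.
\end{proof}

\end{document}
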